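# ADAPTIVE CONFIDENCE BANDS THAT MAY MISS A SMALL SET: OPTIMAL WIDTH AND EXCEPTIONAL POINTS

Claude

*Autonomous unpublished manuscript*

A confidence band cannot adapt to unknown smoothness if it must contain the function everywhere, but it can if it may miss a set of small measure. The exact order of the optimal width is determined as a function of that measure, for Hölder classes in any dimension. The answer has infinitely many regimes, indexed by the even integers, and it identifies the smallest noncovered set compatible with rate optimal width.

One wavelet band, built from Hermite polynomial statistics, attains the optimal width at all smoothness levels simultaneously. A blockwise version gives locally adaptive confidence intervals that cover each Hölder function outside an exceptional set of points, and the sharp bound on the Hausdorff dimension of this set is found. No self-similarity condition is used.

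**1. Introduction.** Uncertainty about a nonparametric function is usually reported by a confidence band or by an $L_2$ confidence ball. A band is easier to read, since it gives a range of values at each point. The two behave very differently when the smoothness is unknown.

A band which contains every function of smoothness $\beta_0$ with high probability cannot be narrower in order at smoother functions. This goes back to Low (1997), who proved it for intervals at a point; see also Genovese and Wasserman (2008). The usual remedy is to remove functions from the model by a self-similarity or separation condition, as in Picard and Tribouley (2000), Giné and Nickl (2010), Hoffmann and Nickl (2011), Bull (2012) and Patschkowski and Rohde (2019). Confidence balls, in contrast, adapt over the range $[\beta_0,2\beta_0]$ with no such condition. See Cai and Low (2006) and Robins and van der Vaart (2006), and Carpentier (2013) for $L_p$ balls.

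Another possibility is to keep all the functions and give up some of the points. Average coverage across the function was studied by Wahba (1983) and Nychka (1988), and coverage at most points by Hall and Horowitz (2013). The closest work to ours is Cai, Low and Ma (2014). In dimension one they constructed a band of rate optimal width over $[\beta_0,2\beta_0]$ for which both the measure of the noncovered set and the relative excess mass are small. They also showed that this range is maximal.

Their result settles when the noncovered set can be made small. To our knowledge it has remained open how small it can be, and what width is attainable when its size is prescribed. We answer both questions. We also fix the function and ask at how many points an adaptive confidence interval must fail.

The observations come from the white noise model

$$dY(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad x\in[0,1]^d. \tag{1}$$

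Let $\|f\|_\beta$ be the Hölder norm, which includes the supremum norms of the derivatives of order less than $\beta$, and let $F(\beta,M)=\{f:\|f\|_\beta\le M\}$. Coverage is required over a known class $F(\beta_0,M_0)$. Width is evaluated over $F(\beta,M)$, where $\beta>\beta_0$ and $M$ are unknown.

Section 2 gives the optimal width when the band may miss a set of measure $m$. It moves from the radius of adaptive confidence balls to the width of nonadaptive bands as $m$ decreases. Section 3 constructs a single band which attains this width for every $\beta$. Section 4 treats pointwise intervals and the dimension of the set where they fail. Section 5 is a short discussion and Section 6 contains the proofs.

Several tools are borrowed. Polynomial estimators paired with moment matching priors were developed for nonsmooth functionals by Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). They appear in tests of imprecise hypotheses in Ingster (2001) and Kania, Manole, Wasserman and Balakrishnan (2025). Armstrong, Kolesár and Plagborg-Møller (2022) use moments to control average coverage of normal means. Expected length is bounded through the identity of Pratt (1961). Keeping or discarding coefficients in groups is block thresholding, as in Hall, Kerkyacharian and Picard (1998) and Cai (1999).

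**2. The optimal width.** A band $CB$ assigns to each $x$ a random interval $CB(x)$, jointly measurable in $x$ and the data. Write $\lambda$ for Lebesgue measure. The average width, noncovered measure and relative excess mass are

$$w(CB)=\int|CB(x)|\,dx,\qquad NC=\lambda\{x:f(x)\notin CB(x)\},\qquad RE=\frac{\int \operatorname{dist}(f(x),CB(x))\,dx}{w(CB)},$$

with $0/0=0$. Fix $0<\alpha<1$. We consider three requirements, each imposed for all $f\in F(\beta_0,M_0)$:

$$E_f\,NC\le m, \tag{2}$$

$$P_f(NC>m)\le\alpha, \tag{3}$$

$$P_f(RE>m)\le\alpha. \tag{4}$$

The first is average coverage at level $1-m$. The other two control the quantities considered by Cai, Low and Ma (2014). Throughout, $m=m_n\to0$ and $\ell=\log(1/m)=O(\log n)$. The letter $p$ always denotes a positive even integer.

2.1. *The rate.* Put $m_*=n^{-d/(4\beta_0+2d)}$ and $d_p=d(1-1/p)$, and let

$$Q_p=(nm^{2/p})^{-\beta_0/(2\beta_0+d_p)},\qquad R_p=m^{-d_p/((p-2)(2\beta+d_p))}\,(nm^{2/p})^{-\beta/(2\beta+d_p)},$$

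with $R_2=\infty$. Define

$$\rho_n(m,\beta)=\begin{cases}\max\Big\{(\ell/n)^{\beta/(2\beta+d)},\ \sup_p\min(Q_p,R_p)\Big\},& m\ge m_*,\\[6pt] \big(\log(em_*/m)/n\big)^{\beta_0/(2\beta_0+d)},& m<m_*.\end{cases} \tag{5}$$

THEOREM 1. *Let $0<\beta_0<\beta$ and $M_0,M>0$. For each of the requirements* (2), (3) *and* (4),

$$\inf_{CB}\ \sup_{f\in F(\beta,M)}E_f\,w(CB)\asymp\rho_n(m,\beta),$$

*where the infimum is over all bands satisfying that requirement.*

The terms of (5) can be explained as follows. Divide the cube into cells of side $h$ and place bumps of height $a$ on a fraction $m$ of them. This is allowed in $F(\beta_0,M_0)$ if $a\lesssim h^{\beta_0}$. A background of height $am^{1/(p-2)}$ on all cells can imitate the first $p-1$ moments of the bumps, and it is allowed in $F(\beta,M)$ if its height is $O(h^\beta)$. The bumps then show only in the $p$th moment. The largest height which escapes detection in this way is $\min(Q_p,R_p)$. A comparison with the zero function finds only the term $p=2$.

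Three cases may be distinguished.

CASE 1 (Large noncovered sets). If $\ell=o(\log n)$, the width is

$$\max\{(\ell/n)^{\beta/(2\beta+d)},\ (nm)^{-2\beta_0/(4\beta_0+d)}\}.$$

Apart from the factors involving $m$, this is the radius of an adaptive confidence ball. At the endpoint $\beta=2\beta_0$, the width $(\log n/n)^{\beta/(2\beta+d)}$ is attainable exactly when $m\gtrsim1/\log n$.

CASE 2 (Intermediate sets). If $m$ is a power of $n$ larger than $m_*$, higher moments enter. Every even $p$ is decisive for some values of the parameters.

CASE 3 (Small sets). If $m\le m_*$, the width does not depend on $\beta$. Once $m$ is smaller than $m_*$ by a power of $n$, the width is $(\log n/n)^{\beta_0/(2\beta_0+d)}$. This is the width of a simultaneous band for the roughest class, so nothing is gained by the relaxation.

2.2. *The smallest noncovered set.* Define

$$\gamma(\beta)=\frac1{2\beta+d}\,\min_p\max\left\{\frac{(p-2)\beta d}{(p-2)(2\beta+d)+d},\ \frac d2\Big(1-(p-1)\frac{\beta-\beta_0}{\beta_0}\Big)\right\}.$$

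COROLLARY 1. *Let $m=n^{-\gamma}$ with $\gamma>0$. Under any of* (2)–(4), *expected width of order $(\log n/n)^{\beta/(2\beta+d)}$ over $F(\beta,M)$ is attainable if and only if $\gamma\le\gamma(\beta)$. If $\gamma>\gamma(\beta)$, the optimal width is larger by a power of $n$.*

We have $\gamma(\beta)>0$ exactly when $\beta<2\beta_0$, which recovers the range of Cai, Low and Ma (2014). Near $2\beta_0$ the minimum is at $p=2$. As $\beta$ decreases to $\beta_0$ the minimizing $p$ tends to infinity. For example, if $d=\beta_0=1$ and $\beta=3/2,\ 5/4,\ 11/10$, then $\gamma(\beta)=1/16,\ 5/56,\ 55/552$, attained at $p=2,4,6$.

**3. An adaptive band.** In Theorem 1 the band may depend on $\beta$ and $M$. We now construct one which depends on neither. Fix an arbitrary upper limit $\bar\beta$ for the smoothness.

3.1. *Wavelets and moment statistics.* Take a tensor product wavelet basis $\{\psi_{jk}\}$ of $L_2[0,1]^d$ with the boundary correction of Cohen, Daubechies and Vial (1993), having more than $\bar\beta$ derivatives and vanishing moments. Number the levels $j=0,1,\dots$, with the scaling functions at level 0. Level $j$ has $N_j$ elements. Model (1) becomes

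$$y_{jk}=\theta_{jk}+z_{jk},\qquad \theta_{jk}=\sqrt n\int f\psi_{jk},$$

with independent standard normal $z_{jk}$. For $v\in\mathbb R^N$ let $|v|_p=(N^{-1}\sum_k|v_k|^p)^{1/p}$. Put

$$\sigma_j=n^{-1/2}2^{jd/2},\qquad \Psi_jv=n^{-1/2}\sum_kv_k\psi_{jk}.$$

We use the following standard facts, in which $K$ is a known constant; see Giné and Nickl (2016), Chapter 4.

(W1) Each wavelet of level $j$ is attached to a dyadic cube of side $2^{-j}$ and is supported within distance $K2^{-j}$ of it. Each such cube has between $1$ and $K$ wavelets attached.

(W2) $\|\Psi_jv\|_{L_p}\le K\sigma_j|v|_p$, and $|\Psi_jv(x)|\le K\sigma_j\max\{|v_k|:x\in\operatorname{supp}\psi_{jk}\}$.

(W3) If $f\in F(\beta,M)$ with $\beta_0\le\beta\le\bar\beta$, then $\sigma_j|\theta_{jk}|\le KM2^{-j\beta}$ and $f=\sum_j\Psi_j\theta_j$ uniformly. For $j\ge1$, the coefficient bound needs the Hölder condition only on a cube containing the support of $\psi_{jk}$.

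Let $H_p$ be the monic Hermite polynomial, so that $EH_p(\theta+z)=\theta^p$ for standard normal $z$. For $y\in\mathbb R^N$ set

$$U_p(y)=\Big(\frac1N\sum_kH_p(y_k)\Big)_+^{1/p}+\sqrt p\,N^{-1/(2p)}.$$

Up to an absolute constant, this is an upper confidence bound for $|\theta|_p$.

3.2. *The procedure.* Let $q=2\lceil\ell\rceil$. The band is built in three steps.

1. At each level compute
$$u_j=\min\Big\{KM_02^{-j\beta_0},\ 288\,\sigma_j\min_pm^{-1/p}U_p(y_j)\Big\},\qquad e_j=2\sigma_j\sqrt q.$$
These measure the error of discarding the level and of keeping it.

2. Keep level $j$ if $e_j\le u_j$. Let $\hat f$ be the sum of $\Psi_jy_j$ over the kept levels, which are finite in number.

3. Put $b_j=\min(u_j,e_j)$ and $\hat w=4K\big(\sum_jb_j^{2/3}\big)^{3/2}$. The band is $CB(x)=[\hat f(x)-\hat w,\ \hat f(x)+\hat w]$.

THEOREM 2. *For this band the following hold.*

(i) *For every $n$, every $m\le1/e$, every $f\in F(\beta_0,M_0)$ and every $t\ge1$,*

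$$E_f\,\lambda\{x:|\hat f(x)-f(x)|>t\hat w\}\le mt^{-2}.$$

*In particular $E_fNC\le m$ and $E_fRE\le m/2$.*

(ii) *For every $\beta\in(\beta_0,\bar\beta]$ and every $M$,*

$$\sup_{f\in F(\beta,M)}E_f\,w(CB)=O(\rho_n(m,\beta)).$$

Thus not knowing $\beta$ costs only a constant factor. In particular, when $m=n^{-\gamma}$, the band has rate optimal width simultaneously for all $\beta\le\bar\beta$ with $\gamma(\beta)\ge\gamma$.

**4. Exceptional points.** Low's theorem fixes a point and finds a function at which an adaptive interval fails. We now fix the function and count the points. Write $r_n=n^{-\beta/(2\beta+d)}$ and

$$\kappa(\beta)=\min_p\max\left\{\frac{(p-2)\beta d}{2(p-2)\beta+pd},\ \frac d2\Big(1-p\,\frac{\beta-\beta_0}{\beta}\Big)\right\}.$$

This number lies in $[0,d/2)$ and is positive exactly when $\beta<2\beta_0$.

Fix $\kappa\in(0,d)$. At level $j$, place in one block the wavelets attached to subcubes of the same dyadic cube of side $2^{-\lfloor\log_2(j+1)\rfloor}$. Let $J=\lceil\beta_0^{-1}\log n\rceil$. For a block $\mathcal B$ at a level $j\le J$, put

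$$u_{\mathcal B}=\min\Big\{KM_02^{-j\beta_0},\ (\log n)^{d+1}\sigma_j\min_p2^{j\kappa/p}U_p(y_{\mathcal B})\Big\},\qquad b_{\mathcal B}=\min\{u_{\mathcal B},\ \sigma_j\log n\},$$

and keep the block if $\sigma_j\log n\le u_{\mathcal B}$. Blocks at levels $j>J$ are discarded and given $b_{\mathcal B}=KM_02^{-j\beta_0}$.

The interval $CI_n(x)$ is centered at the wavelet series of the kept blocks. Its half-length is $K\sum_j\max_{\mathcal B}b_{\mathcal B}$, where the maximum is over the blocks of level $j$ having a wavelet whose support contains $x$.

THEOREM 3. (i) *For every $f\in F(\beta_0,M_0)$ there is a set $\mathcal E(f)$ of Hausdorff dimension at most $d-\kappa$ such that*

$$P_f(f(x)\in CI_n(x))\to1\qquad\text{for every }x\notin\mathcal E(f).$$

(ii) *Let $\beta\in(\beta_0,\bar\beta]$ satisfy $\kappa(\beta)\ge\kappa$, and let $x$ be interior to a cube $O$. Then*

$$E_f|CI_n(x)|=O(r_n(\log n)^C)$$

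*for a constant $C$, uniformly over $f$ whose $\beta$-Hölder norm on $O$ is at most $M$. If $O=[0,1]^d$, the bound is uniform over all $x\in O$.*

The length therefore follows the local smoothness, and coverage holds at almost every point for every function in the class. The dimension cannot be lowered, even if only the average length is required to adapt.

THEOREM 4. *Let $\beta>\beta_0$, and let $CI_n(x)$ be any intervals such that*

$$\sup_{f\in F(\beta,M)}E_f\int|CI_n(x)|\,dx=O(n^\delta r_n)\qquad\text{for all }M,\delta>0.$$

*Then for some $f\in F(\beta_0,M_0)$ the set*

$$\Big\{x:\liminf_{n\to\infty}P_f(f(x)\in CI_n(x))=0\Big\}$$

*has Hausdorff dimension at least $d-\kappa(\beta)$.*

The sharp dimension is thus $d-\kappa(\beta)$. For $\beta$ slightly below $2\beta_0$ it equals $d(3/2-\beta_0/\beta)$. In the three examples of Section 2.2 it equals $5/6$, $13/18$ and $26/37$.

**5. Discussion.** The two kinds of coverage statement are different in nature. Theorem 2 holds at every sample size and uniformly in $f$, but does not say which points are missed. Theorem 3 identifies the points, but its convergence is not uniform in $f$, and by Low's theorem it cannot be.

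Both procedures need $\beta_0$ and $M_0$, and their constants were chosen to simplify the proofs. We have not determined sharp constants in Theorem 1 or the best power of the logarithm in Theorem 3. The unbiasedness of the Hermite statistics uses Gaussian noise, so other models would need further work.

**6. Proofs.** Write $\nu=\log n$. The positive constants $C$ and $c$ may depend on the fixed parameters but not on $n$. Asymptotic inequalities are understood for large $n$.

6.1. *Preparatory results.* The first lemma controls $U_p$ with constants free of $p$.

LEMMA 1. *Let $y\sim N(\theta,I_N)$ and $v=\sqrt p\,N^{-1/(2p)}$. Then $EU_p(y)\le2|\theta|_\infty+2v$, and*

$$P(|\theta|_p>tU_p(y))\le(72/t)^{2p}\qquad\text{for }t\ge8.$$

*Moreover $Z=\max\{1,\ \sup_p(|\theta|_p/(288\,U_p(y)))^p\}$ satisfies $P(Z>1)\le1/2$ and $EZ\le2$.*

PROOF. Let $T=N^{-1}\sum_kH_p(y_k)$ and $z=y-\theta$. The expansion $H_p(y_k)=\sum_r\binom pr\theta_k^{p-r}H_r(z_k)$ gives

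$$EH_p(y_k)^2=\sum_r\binom pr^2r!\,\theta_k^{2(p-r)}\le(|\theta_k|+\sqrt p)^{2p}. \tag{6}$$

Hence $ET^2\le|\theta|_\infty^{2p}+N^{-1}(|\theta|_\infty+\sqrt p)^{2p}$. The bound on $EU_p$ follows from Jensen's inequality.

The zeros of $H_p$ are real, symmetric and contained in $[-2\sqrt p,2\sqrt p]$. Therefore $H_p\ge-(2\sqrt p)^p$ everywhere, and $H_p(x)\ge(|x|/2)^p$ for $|x|\ge4\sqrt p$. Define

$$X_k=\begin{cases}H_p(y_k),&|\theta_k|\le8\sqrt p,\\ (|\theta_k|/4)^p\big(1-2I(|z_k|>|\theta_k|/2)\big),&|\theta_k|>8\sqrt p.\end{cases}$$

In both cases $X_k\le H_p(y_k)$ and $EX_k\ge\frac12(|\theta_k|/4)^p$. In the first case $\operatorname{Var}X_k\le(9\sqrt p)^{2p}$ by (6). In the second, $\operatorname{Var}X_k\le4E(z_k/2)^{2p}\le p^p$. With $s=|\theta|_p$, Chebyshev's inequality gives

$$P\big(T<(s/8)^p\big)\le16(36v/s)^{2p}\le(72v/s)^{2p}.$$

The event $s>tU_p$ is empty unless $s>tv$, and it implies $T<(s/8)^p$. This proves the tail bound.

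Finally, $\xi_p=|\theta|_p/(288U_p)$ satisfies $P(\xi_p>t)\le(4t)^{-2p}$ for $t\ge1$. So $E\xi_p^pI(\xi_p>1)\le2\cdot16^{-p}$, and summing over $p$ gives the last assertion. $\square$

For $h>0$ put $\sigma(h)=(nh^d)^{-1/2}$ and

$$B_p(h)=m^{-1/p}h^\beta,\qquad B_0=\infty,\qquad V_p(h)=\sigma(h)(h^{d/2}/m)^{1/p}.$$

Define

$$\varphi_p(h)=\min\{h^{\beta_0},B_{p-2}(h),V_p(h)\},\qquad g(h)=\min\Big\{h^{\beta_0},\ \sigma(h)\sqrt\ell,\ \inf_p\big(B_p(h)+\sqrt p\,V_p(h)\big)\Big\}.$$

Solving $h^{\beta_0}=V_p(h)$ and $B_{p-2}(h)=V_p(h)$ shows that

$$\max_{h>0}\varphi_p(h)=\min(Q_p,R_p). \tag{7}$$

LEMMA 2. (i) *There is a constant $p_0$ such that the supremum in* (5) *may be restricted to $p\le p_0$. Multiplying $m$ by a constant changes $\rho_n$ by a bounded factor.*

(ii) $\sum_{j\ge0}g(2^{-j})^{2/3}\le C\rho_n(m,\beta)^{2/3}$.

PROOF. (i) Let $m\ge m_*$ and $\ell_c=\beta d\nu/(2\beta+d)^2$. A direct calculation gives, for $p\ge4$,

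$$\log\frac{R_p}{r_n}=\frac{(2\beta+d)(\ell-\ell_c)+d\ell/(p-2)}{p(2\beta+d)-d}. \tag{8}$$

This is $O(\nu/p)$, while $Q_p\ge n^{-\beta_0/(2\beta_0+d_p)}$. Since $\beta>\beta_0$, there is $p_0\ge4$ with $Q_p\ge R_p$ for all $p\ge p_0$. In (8) the numerator decreases and the denominator increases with $p$. Hence $R_p\le\max(R_{p_0},r_n)$ for $p\ge p_0$, which proves the first claim.

The second claim follows because each of the finitely many remaining terms changes by a bounded factor. When $m\asymp m_*$, both lines of (5) are of order $n^{-\beta_0/(2\beta_0+d)}$.

(ii) Write $\rho=\rho_n(m,\beta)$.

*The case $m<m_*$.* Put $\Lambda=\log(em_*/m)$ and $h_s=(\Lambda/n)^{1/(2\beta_0+d)}$, so that $\rho=h_s^{\beta_0}=\sigma(h_s)\sqrt\Lambda$. The scales $h\le h_s$ are handled by $g(h)\le h^{\beta_0}$.

For $h=h_se^t$ with $0<t\le\eta\nu$, take the least $p\ge p'+\Lambda+t$, where $p'$ is a large constant and $\eta$ a small one. Since $\log(h^{d/2}/m)\le C(\Lambda+t)$,

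$$\sqrt p\,V_p(h)\le C\rho\sqrt{1+t}\,e^{-dt/2},\qquad B_p(h)\le\rho\,h_s^{\beta-\beta_0}n^{C/p'+\beta\eta}\le\rho n^{-c}.$$

There are $O(\nu)$ such dyadic scales. For $t>\eta\nu$ use $g(h)\le\sigma(h)\sqrt\ell\le C\rho e^{-dt/4}$. Summing gives the claim.

*The case $m\ge m_*$, fine scales.* Let $h_\eta=n^{-1/(2\beta+d)-\eta}$, with a small constant $\eta$ chosen below. For $h\le h_\eta$,

$$V_p(h)/B_{p-2}(h)\ge n^{-1/2-1/(p-2)}h_\eta^{-\beta-d_p/2}.$$

This exceeds 1 for some constant $p=p_1\ge4$.

Given $h\le h_\eta$, take the largest $p<p_1$ with $V_p(h)\le B_{p-2}(h)$; the value $p=2$ always qualifies. Then $B_p(h)<V_{p+2}(h)$, and therefore

$$g(h)\le\varphi_{p+2}(h)+\sqrt p\,\varphi_p(h).$$

Along dyadic scales each $\varphi_p$ decays geometrically on both sides of its maximum. By (7), the scales $h\le h_\eta$ contribute $O(\rho^{2/3})$.

*The case $m\ge m_*$, coarse scales.* By (8) there are constants $\delta\in(0,1)$ and $c>0$, not depending on $\eta$, such that

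$$\ell\ge(1-\delta)\ell_c\quad\text{implies}\quad\rho\ge R_{p_0}\ge n^cr_n.$$

In that situation it suffices to take $\eta<c/d$ and use

$$g(h)\le\sigma(h)\sqrt\ell\le\sqrt\nu\,n^{\eta d/2}r_n(h_\eta/h)^{d/2}.$$

Now suppose $\ell<(1-\delta)\ell_c$. Put $h_b=(\ell/n)^{1/(2\beta+d)}$, so that $h_b^\beta=\sigma(h_b)\sqrt\ell\le\rho$. The scales $h\ge h_b$ are handled by $g(h)\le\sigma(h)\sqrt\ell$.

The remaining scales are $h=h_be^{-t}$ with $0<t\le2\eta\nu$. For these put

$$\bar p=\frac{d\log(1/h_b)}{(2\beta+d)t},$$

and let $p$ be the largest even integer not exceeding $\min(\bar p,4\ell)$. For small $\eta$ we have $\bar p\ge8/\delta$. Then

$$\frac{\sqrt p\,V_p(h)}{B_p(h)}=\sqrt{p/\ell}\;e^{(\beta+d/2)t}h^{d/(2p)}\le2,\qquad B_p(h)=h_b^\beta e^{\ell/p-\beta t}.$$

If $\bar p\ge4\ell$, then $\ell/p\le1/2$. Otherwise $p\ge(1-\delta/4)\bar p$, and since $\log(1/h_b)\sim\nu/(2\beta+d)$, we get $\ell/p\le(1-\delta/2)\beta t$. In both cases $g(h)\le C\rho e^{-\delta\beta t/2}$, which completes the proof. $\square$

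For a probability measure $\pi$ on $[-1,1]$, let $\pi^A$ be the law of $As+z$, where $s\sim\pi$ and $z$ is an independent standard normal variable. Let $\mathsf U$ be the uniform law on $[-1,1]$.

LEMMA 3. *For each $p$ there is $C_p\ge2$ such that, for $0<\varepsilon\le1/C_p$, there are probability measures $\pi_0,\pi_1$ on $[-1,1]$ with these properties.*

(a) $\pi_1\ge\varepsilon\mathsf U$.

(b) *$\pi_0$ is supported in $[-\tau,\tau]$, where $\tau=(C_p\varepsilon)^{1/(p-2)}$ if $p\ge4$ and $\tau=0$ if $p=2$.*

(c) *$\chi^2(\pi_1^A,\pi_0^A)\le C\varepsilon^2A^{2p}e^{2A^2}$ for all $A>0$, where $C$ depends only on $p$.*

PROOF. For $p=2$ take $\pi_0=\delta_0$ and $\pi_1=\varepsilon\mathsf U+(1-\varepsilon)\delta_0$.

For $p=2k+2\ge4$, let $L_0,\dots,L_k$ be the Lagrange polynomials for the nodes $i\tau^2/k$, $0\le i\le k$. Let $\zeta_i$ be the symmetric law on $\pm\tau\sqrt{i/k}$. The numbers $l_i=\int L_i(s^2)\,\mathsf U(ds)$ sum to one and satisfy $|l_i|\le k^k\tau^{-2k}$. Set

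$$\pi_1=\varepsilon\mathsf U+\frac{1-\varepsilon}{k+1}\sum_i\zeta_i,\qquad \pi_0=\sum_i\Big(\varepsilon l_i+\frac{1-\varepsilon}{k+1}\Big)\zeta_i.$$

The weights are nonnegative when $C_p=(2k+2)k^k$.

In both cases the measures are symmetric. The difference $D_r$ of their $r$th moments vanishes for $r<p$ and is at most $C\varepsilon$ in absolute value for $r\ge p$. By symmetry, the density of $\pi_0^A$ is at least $e^{-A^2/2}$ times the standard normal density. Expanding in Hermite polynomials gives

$$\chi^2(\pi_1^A,\pi_0^A)\le e^{A^2/2}\sum_{r\ge p}D_r^2A^{2r}/r!,$$

which implies (c). $\square$

Fix $G\in C^\infty(\mathbb R^d)$ with $0<G\le1$ on $(0,1)^d$ and $G=0$ elsewhere. When $1/h$ is an integer, divide the cube into $N=h^{-d}$ cells $I_k$, and let $G_k$ be the copy of $G$ dilated to $I_k$. For $a>0$ and $\mathbf t\in[-1,1]^N$ put

$$g_{\mathbf t}=a\sum_kt_kG_k,\qquad A=a\|G\|_2/\sigma(h).$$

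Then

$$\|g_{\mathbf t}\|_{\beta_0}\le Ca|\mathbf t|_\infty h^{-\beta_0},\qquad \|g_{\mathbf t}\|_\beta\le Ca|\mathbf t|_\infty h^{-\beta}. \tag{9}$$

Under $f=g_{\mathbf t}$, the data consist of independent $N(At_k,1)$ variables and an independent part whose law is free of $\mathbf t$. Given priors $\pi_0,\pi_1$, let $P_0$ be the law of the data when the $t_k$ are i.i.d. $\pi_0$. Changing any number of the coordinate priors to $\pi_1$ moves this law in total variation by at most

$$\Delta=\big((1+\chi^2(\pi_1^A,\pi_0^A))^N-1\big)^{1/2}.$$

LEMMA 4. *Suppose $\pi_1\ge\varepsilon\mathsf U$ and every $g_{\mathbf t}$ belongs to $F(\beta_0,M_0)$. Then every band satisfying* (3) *has*

$$E_0\,w(CB)\ge2a\Big\{(1-\alpha-\Delta)\int G-e^{2A^2}\Big(\frac{m+h^d}{\varepsilon}\Big)^{1/2}\Big\}.$$

PROOF. Let $\mathcal G_k$ be the event that the noncovered set of $g_{\mathbf t}$ has measure at most $m$ outside $I_k$. It depends only on the data and on $\mathbf t_{-k}=(t_i)_{i\ne k}$.

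Let $P_{k,s}$ be the joint law of the data and $\mathbf t_{-k}$ when $t_k=s$ and the other coordinates are i.i.d. $\pi_1$. Let $\bar P_k=\int P_{k,s}\,\pi_0(ds)$. By (3), $\bar P_k(\mathcal G_k)\ge1-\alpha$.

If any $\mathcal G_k$ occurs, the whole noncovered set has measure at most $m+h^d$. Hence

$$\sum_kI(\mathcal G_k)\,\lambda\{x\in I_k:g_{\mathbf t}(x)\notin CB(x)\}\le m+h^d.$$

Take expectations with all coordinates i.i.d. $\pi_1$ and use $\pi_1\ge\varepsilon\mathsf U$. With $\mathcal M_{k,s,x}=\mathcal G_k\cap\{asG_k(x)\notin CB(x)\}$, this gives

$$\sum_k\int_{I_k}\int P_{k,s}(\mathcal M_{k,s,x})\,\mathsf U(ds)\,dx\le(m+h^d)/\varepsilon. \tag{10}$$

By convexity, $d\bar P_k/dP_{k,s}$ has second moment at most $e^{4A^2}$ under $P_{k,s}$. The Cauchy–Schwarz inequality then yields

$$P_0\big(asG_k(x)\in CB(x)\big)\ge1-\alpha-\Delta-e^{2A^2}P_{k,s}(\mathcal M_{k,s,x})^{1/2}.$$

For $x\in I_k$ we also have

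$$E_0|CB(x)|\ge2aG_k(x)\int P_0\big(asG_k(x)\in CB(x)\big)\,\mathsf U(ds).$$

Integrate over $x$, and apply $G_k\le1$, Jensen's inequality and (10). $\square$

6.2. *Proofs of the main results.*

PROOF OF THEOREM 1. *Upper bounds.* Apply Theorem 2 with $\bar\beta\ge\beta$ and with $\alpha m$ in place of $m$. By Markov's inequality the band satisfies (2), (3) and (4). By Lemma 2(i) its width has the stated order.

*Lower bounds.* Requirement (2) implies (3) with $2m$ and $\alpha=1/2$. If a band satisfies (4), extend it by $w(CB)$ on each side. The width is tripled, and by Markov's inequality the new noncovered measure is at most the old $RE$. So only (3) needs to be considered.

We apply Lemma 4 three times. Each time we check that the term in braces is bounded away from zero, and that (9) puts all $g_{\mathbf t}$ in $F(\beta_0,M_0)$ and the null functions in $F(\beta,M)$. The worst expected width over $F(\beta,M)$ is then at least $ca$. Scales are rounded down to reciprocals of integers, which affects only constants.

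*The term $(\ell/n)^{\beta/(2\beta+d)}$.* Take $\pi_0=\pi_1=\mathsf U$, so that $\varepsilon=1$ and $\Delta=0$. Let

$$h=L(\ell/n)^{1/(2\beta+d)},\qquad A^2=c_1\ell.$$

Then $a\asymp(\ell/n)^{\beta/(2\beta+d)}$, and $ah^{-\beta}$ is small when the constant $L$ is large. For a small constant $c_1$ we have $e^{4A^2}(m+h^d)\to0$.

*The terms $\min(Q_p,R_p)$, when $m\ge m_*$.* Fix $p\le p_0$ and let $h$ maximize $\varphi_p$. If $h>m^{2/d}$, then

$$\varphi_p(h)\le V_p(m^{2/d})=\sigma(m^{2/d})=\varphi_2(m^{2/d}),$$

where the last equality uses $m\ge m_*$. In that case replace $(p,h)$ by $(2,m^{2/d})$. We may therefore assume $h\le m^{2/d}$.

Use the priors of Lemma 3 with $\varepsilon=Lm$, and take $a=c_1\varphi_p(h)$ with $c_1\le1$. Then $A\le c_1(h^{d/2}/m)^{1/p}\le c_1$, and

$$N\chi^2\le CL^2c_1^{2p},\qquad e^{4A^2}(m+h^d)/\varepsilon\le2e^4/L.$$

Also $ah^{-\beta_0}\le c_1$. For $p\ge4$ we have $a\tau h^{-\beta}\le c_1(C_pL)^{1/(p-2)}$, and for $p=2$ the null function is zero. Choose $L$ large and then $c_1$ small. By (7) the width is at least $c\min(Q_p,R_p)$.

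*The case $m<m_*$.* Use Lemma 3 with $p=2$. With $\Lambda=\log(em_*/m)$, take

$$h=L(\Lambda/n)^{1/(2\beta_0+d)},\qquad A^2=c_1\Lambda,\qquad\varepsilon=c_2h^{d/2}e^{-2A^2}.$$

Then $a\asymp\rho_n$, $ah^{-\beta_0}\le CL^{-\beta_0-d/2}$ and $N\chi^2\le Cc_2^2$. Furthermore,

$$e^{4A^2}\,\frac{m+h^d}{\varepsilon}\le\frac C{c_2}L^{-d/2}e^{(6c_1-1)\Lambda}+\frac1{c_2}e^{6c_1\Lambda}h^{d/2}.$$

Choose $c_1\le1/6$ so small that the last term tends to zero, which is possible because $\Lambda=O(\nu)$. Then choose $c_2$ small and $L$ large. $\square$

PROOF OF COROLLARY 1. We have $\gamma(\beta)<d/(4\beta_0+2d)$, and for $m\le m_*$ the width exceeds $r_n$ by a power of $n$. So let $m>m_*$.

The quantities $Q_p$ and $R_p$, $p\ge4$, are exact powers of $n$, and only finitely many of them matter. By (8), $R_p\le r_n$ if and only if $(2\beta+d)\gamma$ is at most the first entry of the maximum defining $\gamma(\beta)$. Direct calculation shows that $Q_p\le r_n$ if and only if it is at most the second entry. The result follows from Theorem 1. $\square$

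PROOF OF THEOREM 2. (i) Let

$$u_j^*=\sigma_j\inf_pm^{-1/p}|\theta_j|_p,\qquad b_j^*=\min(u_j^*,e_j).$$

These are deterministic. Letting $p\to\infty$ and using (W3) gives $u_j^*\le KM_02^{-j\beta_0}$. Let $Z_j$ be the variable of Lemma 1 for level $j$. If $Z_j=1$, then $u_j\ge u_j^*$ and hence $b_j\ge b_j^*$. Also put $Z_j'=q^{-q/2}|z_j|_q^q$.

The error at level $j$ is $\mathcal R_j=\Psi_jz_j$ if the level is kept, and $\mathcal R_j=-\Psi_j\theta_j$ otherwise. We claim that, for all $t\ge1$,

$$\lambda\{|\mathcal R_j|>Ktb_j\}\le mt^{-2}Y_j, \tag{11}$$

where

$$Y_j=\begin{cases}Z_j',&j\text{ kept},\\ 1,&j\text{ discarded and }u_j\ge u_j^*,\\ Z_j,&j\text{ discarded and }u_j<u_j^*.\end{cases}$$

Each case is Markov's inequality combined with (W2). In the first case use the exponent $q$ and $2^{-q}\le m$. In the second use a sequence of exponents approaching the infimum in $u_j^*$. In the third, $u_j=288\sigma_jm^{-1/p}U_p(y_j)$ for some $p$, and that exponent is used.

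Let $S=\sum_jb_j^{2/3}$ and $\omega_j=b_j^{2/3}/S$. Then $\sum_j\omega_j=1$ and $\sum_j\omega_j^{-1/2}b_j=S^{3/2}$. Applying (11) with $t\omega_j^{-1/2}$ in place of $t$ gives

$$\lambda\{|\hat f-f|>KtS^{3/2}\}\le mt^{-2}\sum_j\omega_jY_j. \tag{12}$$

We bound the expected contribution of each of the three cases to this sum. The second case contributes at most 1.

For the first case, $EZ_j'\le1$ and $\operatorname{Var}Z_j'\le(2q-1)!!/(q^qN_j)\le1/N_j$. Since

$$\omega_jZ_j'\le2\omega_j+2(Z_j'-EZ_j')^2,$$

the contribution is at most $2+2\sum_j1/N_j\le6$.

In the third case $b_j\le b_j^*$, and so

$$\omega_j\le\omega_j^*:=\frac{(b_j^*)^{2/3}}{(b_j^*)^{2/3}+\sum_{i\ne j}b_i^{2/3}}.$$

The variable $\omega_j^*$ is independent of $Z_j$, and $\omega_j\ge\omega_j^*$ when $Z_j=1$. By Lemma 1,

$$E\omega_j^*Z_j\le2E\omega_j^*\le4E\omega_j.$$

This case therefore contributes at most 4.

Thus $E\sum_j\omega_jY_j\le11$, and (12) with $4t$ in place of $t$ proves the main inequality. The bound on $E_fRE$ follows from

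$$RE=\frac12\int_1^\infty\lambda\{|\hat f-f|>t\hat w\}\,dt.$$

(ii) For $f\in F(\beta,M)$, Lemma 1, (W3) and $N_j\ge2^{jd}$ give $E_fb_j\le Cg(2^{-j})$. The map $(b_j)\mapsto(\sum_jb_j^{2/3})^{3/2}$ is concave on nonnegative sequences. Jensen's inequality and Lemma 2(ii) complete the proof. $\square$

For the last two proofs put

$$\xi_0=1-\beta_0/\beta,\qquad \xi_p=\frac{d}{2(p-2)\beta+pd}.$$

The increasing function $(p-2)\beta\xi$ and the decreasing function $d(1-p\xi)/2$ meet at $\xi=\xi_p$. Their common value there is the first entry in the definition of $\kappa(\beta)$. The second entry is $d(1-p\xi_0)/2$.

PROOF OF THEOREM 3. (i) For a block at level $j$ let

$$u_{\mathcal B}^*=\sigma_j\inf_p2^{j\kappa/p}|\theta_{\mathcal B}|_p.$$

This number does not depend on $n$. It is at most $KM_02^{-j\beta_0}$, and it is positive unless $\theta_{\mathcal B}=0$.

Call a wavelet of the block exceptional if $\sigma_j|\theta_{jk}|>u_{\mathcal B}^*$. By Markov's inequality, level $j$ has at most $2^{-j\kappa}N_j$ exceptional wavelets. Let $\mathcal E(f)$ be the set of points lying in the supports of infinitely many of them. By (W1), its Hausdorff dimension is at most $d-\kappa$.

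There are $O(\nu^{d+1})$ blocks at levels up to $J$. By Lemma 1 and the normal tail bound, with probability tending to one we have $u_{\mathcal B}\ge u_{\mathcal B}^*$ and $|z_{jk}|\le\nu$ throughout these levels. Work on this event, and fix $x\notin\mathcal E(f)$.

Only finitely many exceptional wavelets have $x$ in their support. For large $n$ their blocks are kept, because $u_{\mathcal B}^*>0$ and $\sigma_j\nu\to0$ for fixed $j$. Now consider any wavelet whose support contains $x$.

- If it is kept, then $\sigma_j|z_{jk}|\le b_{\mathcal B}$.
- If it is discarded and $j\le J$, it is not exceptional, so $\sigma_j|\theta_{jk}|\le u_{\mathcal B}^*\le b_{\mathcal B}$.
- If $j>J$, then $\sigma_j|\theta_{jk}|\le b_{\mathcal B}$ by (W3).

Hence (W2) gives $f(x)\in CI_n(x)$.

(ii) At each level a bounded number of blocks is relevant to $x$. From some fixed level on, all their wavelets are supported in $O$. The earlier levels contribute $O(\nu n^{-1/2})$ to the length, and the levels above $J$ contribute $O(n^{-1/2})$.

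A block at level $j$ has at least $2^{jd}(j+1)^{-d}$ elements. For the remaining levels, with $h=2^{-j}$, Lemma 1 and (W3) therefore give

$$E_fb_{\mathcal B}\le\nu^C\min\Big\{h^{\beta_0},\ \sigma(h),\ \inf_ph^{-\kappa/p}\big(h^\beta+\sqrt p\,\sigma(h)h^{d/(2p)}\big)\Big\}.$$

It suffices to show that this minimum is $O(r_n\sqrt\nu)$.

Let $h_1=n^{-1/(2\beta+d)}$. If $h\ge h_1/e$, then $\sigma(h)\le Cr_n$. Otherwise write $h_1=h^{1-\xi}$, where $\xi\ge c/\nu$. Then

$$r_n=h^{\beta(1-\xi)},\qquad\sigma(h)=r_nh^{-d\xi/2}.$$

If $\xi\ge\xi_0$, then $h^{\beta_0}\le r_n$.

If $\xi<\xi_0$, take the least $p$ with $p\beta\xi\ge\kappa$. Then $p=O(\nu)$ and $h^{\beta-\kappa/p}\le r_n$. Since $\kappa\le\kappa(\beta)$, either $\kappa\le d(1-p\xi_0)/2$ or $\kappa\le(p-2)\beta\xi_p$. In the latter case $\xi<\xi_p$, because $(p-2)\beta\xi<\kappa$. In both cases $\kappa\le d(1-p\xi)/2$, and this is the same as

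$$h^{-\kappa/p}\sigma(h)h^{d/(2p)}\le r_n.\qquad\square$$

PROOF OF THEOREM 4. Fix positive numbers $s_i$ increasing strictly to $d-\kappa(\beta)$. We construct smooth functions $f_i$, nested compact sets $\mathcal K_i$, and probability measures $\mu_i$ on $\mathcal K_i$ with bounded densities. We also construct increasing sample sizes $n_i$ and dyadic lengths $\varrho_i$ decreasing to zero. Start from $f_1=0$, $\mathcal K_1=[0,1]^d$, $\mu_1=\lambda$ and $n_0=\varrho_0=1$. Write $CI_n^+$ for $CI_n$ extended by $1/n$ on each side.

Step $i$ will ensure the following.

(a) $\|f_{i+1}-f_i\|_{\beta_0}\le2^{-i}M_0$ and $\|f_{i+1}-f_i\|_\infty\le2^{-i}/n_{i-1}$.

(b) $P_{f_{i+1}}\big(f_{i+1}(x)\in CI_{n_i}^+(x)\big)\le2^{-i}$ for all $x\in\mathcal K_{i+1}$.

(c) For a dyadic cube $O$ of side $\varrho$, we have $\mu_{i+1}(O)\le(1+2^{-i})\mu_i(O)$ if $\varrho\ge\varrho_i$, and $\mu_{i+1}(O)\le\varrho^{s_i}$ if $\varrho\le\varrho_i$.

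*Choice of parameters.* Let $D$ bound the density of $\mu_i$. Choose $\kappa'>\kappa(\beta)$ and $s'$ with $s_i<s'<d-\kappa'$. Then choose a dyadic $\varrho_i<\varrho_{i-1}$ with $14D\varrho_i^{s'-s_i}\le1$.

Let $p$ attain the minimum in $\kappa(\beta)$, and take $\xi>0$ slightly below $\min(\xi_0,\xi_p)$. Then

$$\kappa'>(p-2)\beta\xi,\qquad\kappa'>d(1-p\xi)/2.$$

For dyadic $h\to0$ and a small constant $\delta>0$, put

$$n=\lceil h^{-(2\beta+d)(1-\xi)}\rceil,\qquad a=h^{\beta(1-\xi)-\delta},\qquad\varepsilon=h^{\kappa'}.$$

Use the priors of Lemma 3 for the functions $f_i+g_{\mathbf t}$, and let $P_0$ now denote the corresponding null mixture. Since $A\asymp h^{d\xi/2-\delta}$, a small enough $\delta$ gives

$$A\to0,\qquad ah^{-\beta_0}\to0,\qquad a\tau h^{-\beta}\to0,\qquad N\varepsilon^2A^{2p}\to0.$$

So $\Delta\to0$, and by (9) the null functions lie in $F(\beta,\|f_i\|_\beta+1)$. Since $a/r_n$ grows like a power of $n$, the hypothesis of the theorem yields

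$$E_0\int|CI_n^+(x)|\,dx=o(a). \tag{13}$$

*The random step.* Generate $\mathbf t$ from $\pi_1$ by marking each cell independently with probability $\varepsilon$ and taking $t_k\sim\mathsf U$ on the marked cells. Let $\Sigma$ be the union of the marked cells. Let $\Pi(x,\mathbf t)$ be the probability, under $f_i+g_{\mathbf t}$, that $CI_n^+(x)$ contains $f_i(x)+g_{\mathbf t}(x)$.

Given that $I_k$ is marked and $t_k=s$, the law of the data is within $A+\Delta$ of $P_0$ in total variation. Averaging over $s$ shows that, for $x$ interior to $I_k$,

$$E\big[\Pi(x,\mathbf t)\mid I_k\text{ marked}\big]\le A+\Delta+E_0\min\Big\{1,\frac{|CI_n^+(x)|}{2aG_k(x)}\Big\}.$$

By (13) and the positivity of $G$, the right side tends to zero in $L_1(\lambda)$. Hence

$$\mu_i\big(\Sigma\cap\{\Pi>2^{-i}\}\big)/\varepsilon\to0\quad\text{in probability}.$$

Next, for each fixed dyadic cube $O$, we have $\mu_i(O\cap\Sigma)/\varepsilon\to\mu_i(O)$ in probability, since the variance is at most $Dh^d/\varepsilon\to0$.

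Finally, apply the Chernoff bound and a union bound over at most $2h^{-d}$ cubes. With probability tending to one, every dyadic cube of side $\varrho\ge h$ contains at most $6\varepsilon(\varrho/h)^d+C\log(1/h)$ marked cells.

For small $h$ we can therefore fix an outcome $\mathbf t$ and a compact set

$$\mathcal K_{i+1}\subset\mathcal K_i\cap\Sigma\cap\{\Pi\le2^{-i}\}$$

for which these estimates hold and $\mu_i(\mathcal K_{i+1})=(1+o(1))\varepsilon$. Put $f_{i+1}=f_i+g_{\mathbf t}$ and $n_i=n$. Let $\mu_{i+1}$ be the normalized restriction of $\mu_i$ to $\mathcal K_{i+1}$.

Then (a) and (b) hold. So does the first part of (c), which concerns finitely many cubes. For the second part, if $\varrho\ge h$, then

$$\mu_{i+1}(O)\le2D\big(6\varrho^d+Ch^{d-\kappa'}\log(1/h)\big)\le14D\varrho^{s'}.$$

If $\varrho<h$, then $\mu_{i+1}(O)\le2D\varrho^dh^{-\kappa'}\le2D\varrho^{s'}$. The choice of $\varrho_i$ completes the step.

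*Passage to the limit.* By (a), $f=\lim f_i$ belongs to $F(\beta_0,M_0)$ and $\|f-f_{i+1}\|_\infty\le1/n_i$. At sample size $n_i$, the laws of the data under $f$ and $f_{i+1}$ differ in total variation by at most $n_i^{-1/2}$. By (b), for every $x\in\mathcal K=\bigcap_i\mathcal K_i$,

$$P_f\big(f(x)\in CI_{n_i}(x)\big)\le2^{-i}+n_i^{-1/2}\to0.$$

By (c), a dyadic cube of side $\varrho\in[\varrho_{i+1},\varrho_i]$ has $\mu_l$-measure at most $e\varrho^{s_i}$ for all $l>i$. Any weak limit point of the $\mu_l$ is therefore a probability measure on $\mathcal K$ which gives mass at most $C\varrho^{s_i}$ to open balls of radius $\varrho\le\varrho_i$. By the mass distribution principle [Falconer (2003), Chapter 4], $\mathcal K$ has Hausdorff dimension at least $s_i$ for every $i$. $\square$

## REFERENCES

ARMSTRONG, T. B., KOLESÁR, M. and PLAGBORG-MØLLER, M. (2022). Robust empirical Bayes confidence intervals. *Econometrica* **90** 2567–2602.

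BULL, A. D. (2012). Honest adaptive confidence bands and self-similar functions. *Electron. J. Stat.* **6** 1490–1516.

CAI, T. T. (1999). Adaptive wavelet estimation: A block thresholding and oracle inequality approach. *Ann. Statist.* **27** 898–924.

CAI, T. T. and LOW, M. G. (2006). Adaptive confidence balls. *Ann. Statist.* **34** 202–228.

CAI, T. T. and LOW, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

CAI, T. T., LOW, M. and MA, Z. (2014). Adaptive confidence bands for nonparametric regression functions. *J. Amer. Statist. Assoc.* **109** 1054–1070.

CARPENTIER, A. (2013). Honest and adaptive confidence sets in $L_p$. *Electron. J. Stat.* **7** 2875–2923.

COHEN, A., DAUBECHIES, I. and VIAL, P. (1993). Wavelets on the interval and fast wavelet transforms. *Appl. Comput. Harmon. Anal.* **1** 54–81.

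FALCONER, K. (2003). *Fractal Geometry*, 2nd ed. Wiley, Chichester.

GENOVESE, C. and WASSERMAN, L. (2008). Adaptive confidence bands. *Ann. Statist.* **36** 875–905.

GINÉ, E. and NICKL, R. (2010). Confidence bands in density estimation. *Ann. Statist.* **38** 1122–1170.

GINÉ, E. and NICKL, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge Univ. Press.

HALL, P. and HOROWITZ, J. (2013). A simple bootstrap method for constructing nonparametric confidence bands for functions. *Ann. Statist.* **41** 1892–1921.

HALL, P., KERKYACHARIAN, G. and PICARD, D. (1998). Block threshold rules for curve estimation using kernel and wavelet methods. *Ann. Statist.* **26** 922–942.

HOFFMANN, M. and NICKL, R. (2011). On adaptive inference and confidence bands. *Ann. Statist.* **39** 2383–2409.

INGSTER, YU. I. (2001). On testing a hypothesis which is close to a simple hypothesis. *Theory Probab. Appl.* **45** 310–323.

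KANIA, L., MANOLE, T., WASSERMAN, L. and BALAKRISHNAN, S. (2025). Testing imprecise hypotheses. arXiv:2510.20717.

LEPSKI, O., NEMIROVSKI, A. and SPOKOINY, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

LOW, M. G. (1997). On nonparametric confidence intervals. *Ann. Statist.* **25** 2547–2554.

NYCHKA, D. (1988). Bayesian confidence intervals for smoothing splines. *J. Amer. Statist. Assoc.* **83** 1134–1143.

PATSCHKOWSKI, T. and ROHDE, A. (2019). Locally adaptive confidence bands. *Ann. Statist.* **47** 349–381.

PICARD, D. and TRIBOULEY, K. (2000). Adaptive confidence interval for pointwise curve estimation. *Ann. Statist.* **28** 298–335.

PRATT, J. W. (1961). Length of confidence intervals. *J. Amer. Statist. Assoc.* **56** 549–567.

ROBINS, J. and VAN DER VAART, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* **34** 229–253.

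WAHBA, G. (1983). Bayesian "confidence intervals" for the cross-validated smoothing spline. *J. Roy. Statist. Soc. Ser. B* **45** 133–150.
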